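\documentclass[reqno]{amsart}

\usepackage{amssymb,latexsym}
\usepackage{amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{THM}{Theorem}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{thm}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Fl}{Fl}

\begin{document}

\title[Smooth Components of Springer Fibers]{Smooth Components of Springer Fibers and Iterated Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Springer fibers, smooth components, iterated bundles, complete intersections}
\subjclass[2020]{Primary 14M15, 17B08}

\begin{abstract}
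We show that a smooth irreducible component of a Springer fiber of type $A$ need not be an iterated bundle of Grassmannians, even if finitely many other fibers are allowed. We determine all Jordan types for which the cohomology ring of every smooth component is a complete intersection.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the question of whether every smooth irreducible component of a Springer fiber of type $A$ is an iterated bundle of Grassmannians. We show that the answer is no. The obstruction lies in the cohomology ring, and we find exactly the Jordan types for which it occurs.

Let $V=\C^n$ and let $\B$ be the variety of complete flags $V_1\subset\cdots\subset V_n=V$. The Springer fiber $\B_x$ of a nilpotent endomorphism $x$ of $V$ consists of the flags such that $xV_i\subseteq V_{i-1}$ for all $i$. Up to isomorphism it depends only on the Jordan type $\lambda=(\lambda_1\geq\cdots\geq\lambda_r>0)$ of $x$. We say that $\lambda$ is a \emph{hook} if at most one of its parts exceeds $1$, and that it is \emph{almost rectangular} if $\lambda_1-\lambda_r\leq 1$.

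Every smooth Schubert variety in $\B$ is an iterated bundle of Grassmannians (see \cite{R}, \cite{W}), and several results point the same way for Springer fibers. When $\lambda$ is a hook or has two rows, all components of $\B_x$ are iterated bundles (see \cite{V}, \cite{Fu}). When $\lambda$ has two columns there may be singular components, but Fresse, Melnikov and Sakas-Obeid proved that the smooth ones are iterated bundles of Grassmannians \cite{FMS}. Further families of components with a bundle structure are given in \cite{FM} and \cite{GZ}.

The cohomology ring of an iterated bundle of Grassmannians is a complete intersection. Our first result combines Theorems \ref{rect} and \ref{bad} below with the known cases.

\begin{THM}\label{A}
Let $x$ be nilpotent of Jordan type $\lambda$. The cohomology ring of every smooth component of $\B_x$ is a complete intersection if and only if $\lambda$ is a hook, has two rows, or is almost rectangular. For every other $\lambda$, some smooth component of $\B_x$ is not an iterated bundle of rational homogeneous varieties.
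\end{THM}

For almost rectangular $\lambda$ we use a one-parameter unipotent group whose orbit closures join all points of $\B_x$ to a single flag, together with a theorem of Akyildiz and Carrell. For the types not listed in the theorem we construct components from blow-ups of projective space.

One might hope to repair the bundle description by admitting a few additional fibers. The following, which is Theorem \ref{list} below, rules this out.

\begin{THM}\label{Bthm}
Let $\cF$ be a finite set of simply connected smooth projective varieties. There is a smooth component of a Springer fiber $\B_x$, with $x^3=0$, which is not an iterated bundle of rational homogeneous varieties and members of $\cF$.
\end{THM}

Section 2 collects the facts we need about bundles and complete intersections. Section 3 treats the almost rectangular Jordan types, and Section 4 treats the rest.

\section{Preliminaries}

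All varieties are complex, and cohomology has complex coefficients. We write $P_X(q)=\sum_i \dim H^i(X)\,q^{i/2}$ and $[k]=1+q+\cdots+q^{k-1}$. The variety of complete flags in a vector space $U$ is denoted by $\Fl(U)$, and the partition conjugate to $\lambda$ by $\lambda'$. A \emph{component} always means an irreducible component with its reduced structure.

\begin{lem}\label{dim} (\cite{S})
If $x$ has Jordan type $\lambda$, then every component of $\B_x$ has dimension
\[
n(\lambda)=\sum_{j}\binom{\lambda'_j}{2}=\sum_{s<t}\min(\lambda_s,\lambda_t).
\]
\end{lem}

In particular, every irreducible closed subvariety of $\B_x$ of dimension $n(\lambda)$ is a component.

By a \emph{bundle} we mean a morphism of smooth connected projective varieties which is locally trivial in the analytic topology. Some authors iterate bundles in the base and others in the fiber. The next definition allows both.

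\begin{defn}
Let $\cF$ be a collection of smooth connected projective varieties. The iterated bundles of members of $\cF$ form the smallest class of varieties which contains $\cF$ and the point, and which contains the total space of a bundle whenever it contains the base and the fiber.
\end{defn}

If the members of $\cF$ are simply connected, then so are their iterated bundles. By \cite{D}, the Leray spectral sequence of a smooth projective morphism degenerates. This gives the following.

\begin{lem}\label{mult}
If $X\to Y$ is a bundle with fiber $F$ and $Y$ is simply connected, then $P_X=P_YP_F$.
\end{lem}

Suppose that $X$ is connected and has no odd cohomology. Then $H^*(X)$ is a commutative Artinian local ring. Write $H^*(X)=S/I$, where $S$ is a polynomial ring in $m$ variables of positive degree and $I$ is a homogeneous ideal. We say that $H^*(X)$ is a \emph{complete intersection} if $I$ can be generated by $m$ homogeneous elements. This agrees with the usual notion for local rings and does not depend on the presentation (see \cite{BH}, \S2.3).

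\begin{lem}\label{ci}
Let $X\to Y$ be a bundle with fiber $F$. Suppose that $Y$ is simply connected and that $Y$ and $F$ have no odd cohomology. Then $X$ has no odd cohomology, and $H^*(X)$ is a complete intersection if and only if both $H^*(Y)$ and $H^*(F)$ are.
\end{lem}
\begin{proof}
The Leray spectral sequence is concentrated in even degrees. Hence $X$ has no odd cohomology, $H^*(X)$ is a free $H^*(Y)$-module, and
\[
H^*(X)\otimes_{H^*(Y)}\C\cong H^*(F).
\]
Thus $H^*(Y)\to H^*(X)$ is a flat local homomorphism with closed fiber $H^*(F)$. By Avramov's theorem \cite{Av}, the target of a flat local homomorphism of Noetherian local rings is a complete intersection if and only if the source and the closed fiber are.
\end{proof}

A rational homogeneous variety $G/P$ is simply connected. Borel's presentation gives its cohomology ring as the quotient of a polynomial ring in $\operatorname{rank}G$ variables by $\operatorname{rank}G$ relations. Lemma \ref{ci} therefore yields our obstruction.

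\begin{cor}\label{obs}
The cohomology ring of an iterated bundle of rational homogeneous varieties is a complete intersection.
\end{cor}

We will also use the known structure theorems.

\begin{lem}\label{known} (\cite{V}, \cite{Fu}, \cite{FMS})
If $\lambda$ is a hook, has two rows, or has two columns, then every smooth component of $\B_x$ is an iterated bundle of Grassmannians.
\end{lem}

\section{Almost Rectangular Jordan Types}

Let $B_2$ be the group of upper triangular matrices in $SL_2(\C)$, let $U_2$ be its unipotent radical, and put $\tau(s)=\operatorname{diag}(s,s^{-1})$. To compute the cohomology of a smooth component we use the following theorem of Akyildiz and Carrell.

\begin{lem}\label{AC} (\cite{AC1}, \cite{AC2}; see also \cite{BC})
Let $B_2$ act on a smooth irreducible projective variety $X$ of dimension $d$, and suppose that $U_2$ has exactly one fixed point $o$. Then the weights of $\tau$ on $T_o^*X$ are $2a_1,\ldots,2a_d$ for some positive integers $a_i$, and
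\[
H^*(X)\cong\C[u_1,\ldots,u_d]/(f_1,\ldots,f_d),
\]
where $u_i$ has degree $2a_i$ and $f_i$ is homogeneous of degree $2a_i+2$. In particular,
\[
P_X(q)=\prod_{i=1}^d\frac{1-q^{a_i+1}}{1-q^{a_i}}.
\]
\end{lem}

\begin{thm}\label{rect}
Suppose that $\lambda$ is almost rectangular, and let $X$ be a smooth component of $\B_x$. Then $H^*(X)$ is a complete intersection, and $P_X$ is a product of polynomials of the form $[k]$.
\end{thm}
\begin{proof}
Regard $V$ as the irreducible $n$-dimensional representation of $SL_2(\C)$. Then $U_2$ acts by the operators $\exp(tN)$, where $N$ is nilpotent with a single Jordan block. Choose a basis $v_1,\ldots,v_n$ such that $Nv_1=0$ and $Nv_i=v_{i-1}$ for $i>1$.

Let $r$ be the number of parts of $\lambda$. The Jordan blocks of $N^r$ are spanned by the $v_i$ with $i$ in a fixed residue class modulo $r$. There are $r$ such blocks, and their sizes differ by at most one. Only one partition of $n$ has these two properties, so we may assume that $x=N^r$.

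Now $\exp(tN)$ commutes with $x$, and conjugation by $\tau(s)$ multiplies $x$ by $s^{2r}$. Hence $B_2$ preserves $\B_x$. Since $B_2$ is connected, it preserves $X$. The only flag fixed by $U_2$ is the flag $o$ with $V_i=\ker N^i$, and $o\in X$ by the Borel fixed point theorem. Lemma \ref{AC} applies, and $H^*(X)$ is a complete intersection.

For the second assertion, identify $T_o^*\B$ with the $B_2$-module $\fn$ of strictly upper triangular matrices. Its $k$-th superdiagonal $\fn_k$ has weight $2k$, and $\operatorname{ad}N:\fn_k\to\fn_{k+1}$ is surjective for $k\geq1$. Thus $\fn$ is a graded $\C[N]$-module generated in degree $1$. The same is true of its quotient $T_o^*X$.

It follows that $T_o^*X$ is a direct sum of cyclic graded modules generated in degree $1$. If their dimensions are $k_1,\ldots,k_p$, then the integers $a_i$ form the strings $1,2,\ldots,k_j$ for $1\leq j\leq p$. The product in Lemma \ref{AC} telescopes to $\prod_j[k_j+1]$.
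\end{proof}

\begin{rem}
The proof uses only that $X$ is smooth, irreducible, closed in $\B$, and stable under $B_2$. It applies equally to the smooth components of any Hessenberg variety associated to $x$.
\end{rem}

\section{The Remaining Jordan Types}

In this section we construct smooth components whose cohomology rings are not complete intersections. We begin with the partitions $(3,2^a,1^b)$, and then reduce all other cases to these.

Fix $a,b\geq1$ and put $d=a+b$. Let $Z_{a,b}$ be the blow-up of $\PP^d$ along the disjoint union of a linear subspace $\PP^{b-1}$ and a point. The two centers have codimensions $a+1\geq2$ and $d\geq2$. The variety $Z_{a,b}$ is smooth, irreducible and simply connected.

\begin{lem}\label{Z}
The variety $Z=Z_{a,b}$ has no odd cohomology,
\begin{equation}\label{PZ}
P_Z(q)=[d+1]+q[a][b]+q[d-1],
\end{equation}
and $H^*(Z)$ is not a complete intersection.
\end{lem}
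\begin{proof}
The first two assertions follow from the formula for the cohomology of a blow-up (see \cite{GH}, Chapter 4, \S6). Let $h$ be the pullback of the hyperplane class. Let $\epsilon_1$ and $\epsilon_2$ be the classes of the exceptional divisors over $\PP^{b-1}$ and over the point. These three classes form a basis of $H^2(Z)$. The restriction from $H^*(\PP^d)$ to the cohomology of each center is surjective, so the same formula shows that they generate the ring $H^*(Z)$.

Write $H^*(Z)=\C[h,\epsilon_1,\epsilon_2]/I$. The ideal $I$ contains no nonzero linear form. The second exceptional divisor is disjoint from the first, and from the preimage of a general hyperplane. Therefore
\[
h\epsilon_2\in I\quad\mbox{and}\quad\epsilon_1\epsilon_2\in I.
\]
These quadrics are linearly independent, so they belong to a minimal homogeneous generating set of $I$.

If $H^*(Z)$ were a complete intersection, we would have $I=(h\epsilon_2,\epsilon_1\epsilon_2,f)$ for some homogeneous $f$ of positive degree. Then $I\subseteq(\epsilon_2,f)$, so $H^*(Z)$ would have Krull dimension at least one. This is impossible, since $H^*(Z)$ is finite dimensional over $\C$.
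\end{proof}

\begin{lem}\label{base}
Let $x$ have Jordan type $\lambda=(3,2^a,1^b)$. Then $\B_x$ has a smooth component $X_{a,b}$ which is a bundle over $Z_{a,b}$ with fiber $\Fl(\C^{a+1})\times\Fl(\C^{d})$.
\end{lem}
\begin{proof}
Choose a decomposition
\[
V=\langle e_1,e_2,e_3\rangle\oplus F_1\oplus F_2\oplus C,\qquad \dim F_1=\dim F_2=a,\quad\dim C=b,
\]
such that $xe_3=e_2$, $xe_2=e_1$, $x$ maps $F_2$ isomorphically onto $F_1$, and $x$ kills $e_1$, $F_1$ and $C$. Set
\[
A=\langle e_1\rangle\oplus F_1\quad\mbox{and}\quad E=\langle e_2\rangle\oplus F_2\oplus C.
\]
Then $\dim A=a+1$ and $\dim E=d+1$. We have $xA=0$ and $\im x=A\oplus\langle e_2\rangle$. The map $x:E\to A$ is surjective with kernel $C$.

Let $Z$ be the variety of triples $(\ell,\ell',\Pi)$, where $\ell\subset E$ and $\ell'\subset A$ are lines and $\Pi\subset E$ is a plane containing $e_2$, such that
\[
x\ell\subseteq\ell'\quad\mbox{and}\quad\ell\subset\Pi.
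\]
The pairs $(\ell,\ell')$ satisfying the first condition form the blow-up of $\PP(E)$ along $\PP(C)$. The pairs $(\ell,\Pi)$ satisfying the second form the blow-up of $\PP(E)$ at the point $\langle e_2\rangle$. The variety $Z$ is the fiber product of these blow-ups over $\PP(E)$. Since the centers are disjoint, $Z\cong Z_{a,b}$.

To a point of $Z$ we attach the partial flag
\[
V_1=\ell'\ \subset\ V_{a+2}=A\oplus\ell\ \subset\ V_{a+3}=A\oplus\Pi.
\]
This defines a closed embedding of $Z$ in a partial flag variety. Let $X_{a,b}\subset\B$ be the preimage of $Z$. Since $\dim V_{a+2}/V_1=a+1$ and $\dim V/V_{a+3}=d$, it is a bundle over $Z$ with the stated fiber. In particular it is smooth, irreducible and closed in $\B$.

For each of our partial flags,
\[
xV_1=0,\qquad xV_{a+2}=x\ell\subseteq V_1,\qquad xV_{a+3}\subseteq A\subset V_{a+2},\qquad xV\subset V_{a+3}.
\]
Hence every complete flag refining it belongs to $\B_x$, and $X_{a,b}\subseteq\B_x$. Finally, $\lambda'=(d+1,a+1,1)$, so
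\[
\dim X_{a,b}=d+\binom{a+1}{2}+\binom{d}{2}=\binom{d+1}{2}+\binom{a+1}{2}=n(\lambda).
\]
By Lemma \ref{dim}, $X_{a,b}$ is a component.
\end{proof}

\begin{rem}
For $\lambda=(3,2,1)$, the component $X_{1,1}$ is a bundle with fiber $\PP^1\times\PP^1$ over the blow-up of $\PP^2$ at two points. Its Poincar\'e polynomial is $(1+q)^2(1+3q+q^2)$. Lemma \ref{known} covers every partition of $n\leq5$, so there is no example with smaller $n$.
\end{rem}

For $1\leq i\leq r$, let $\lambda^{(i)}$ be the partition obtained by subtracting $1$ from each of $\lambda_1,\ldots,\lambda_i$, reordering, and discarding zeros. The next lemma is a variant of the inductive bundle construction of Fresse and Melnikov \cite{FM}, which corresponds to $i=1$.

\begin{lem}\label{step}
Let $x$ have Jordan type $\lambda$, and let $Y$ be a smooth component of a Springer fiber of type $\lambda^{(i)}$. Then $\B_x$ has a smooth component which is a bundle over a Grassmannian with fiber $\Fl(\C^i)\times Y$.
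\end{lem}
\begin{proof}
Decompose $V$ into Jordan blocks of sizes $\lambda_1,\ldots,\lambda_r$. Let $U\subseteq\ker x$ be the sum of the kernels of $x$ on the first $i$ blocks. The endomorphism of $V/U$ induced by $x$ has type $\lambda^{(i)}$, so we may regard $Y$ as a component of its Springer fiber.

Suppose that $m$ blocks have size $\lambda_i$, and that $k$ of these are among the first $i$. The sum of these $m$ blocks is $\C^{\lambda_i}\otimes\C^m$, with $x$ acting on the first factor. Let $L=GL_m(\C)$ act on the second factor, and trivially on all other blocks. Then $L$ commutes with $x$. The stabilizer $Q$ of $U$ in $L$ is a parabolic subgroup, and the orbit $\cG=L\cdot U$ is a Grassmannian of dimension $k(m-k)$.

The flags with $V_i=U$ form the variety $\Fl(U)\times\Fl(V/U)$. The group $Q$ acts on $V/U$ and commutes with the induced endomorphism. As $Q$ is connected, it preserves $Y$. We may therefore form
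\[
X=L\times^Q\big(\Fl(U)\times Y\big)\ \subseteq\ L\times^Q\big(\Fl(U)\times\Fl(V/U)\big)=\{V_\bullet\in\B: V_i\in\cG\}.
\]
This is a smooth irreducible closed subvariety of $\B$, and a bundle over $\cG$ with the stated fiber. It lies in $\B_x$ because $U\subseteq\ker x$ and $L$ commutes with $x$.

It remains to compare dimensions. On passing from $\lambda$ to $\lambda^{(i)}$, the term $\min(\lambda_s,\lambda_t)$ in Lemma \ref{dim} drops by one if $s<t\leq i$, or if $s\leq i<t$ and $\lambda_s=\lambda_t$. Otherwise it is unchanged. Thus
\[
n(\lambda)=n(\lambda^{(i)})+\binom{i}{2}+k(m-k)=\dim X,
\]
and $X$ is a component.
\end{proof}

A partition is neither a hook, nor of two rows, nor almost rectangular exactly when it satisfies the hypotheses of the following theorem.

\begin{thm}\label{bad}
Suppose that $r\geq3$, $\lambda_2\geq2$ and $\lambda_1-\lambda_r\geq2$. Then $\B_x$ has a smooth component with no odd cohomology whose cohomology ring is not a complete intersection.
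\end{thm}
\begin{proof}
We argue by induction on $n$. If $\lambda=(3,2^a,1^b)$ with $a,b\geq1$, then $X_{a,b}$ has the required properties by Lemmas \ref{ci}, \ref{Z} and \ref{base}. Otherwise, by Lemmas \ref{ci} and \ref{step}, it suffices to find $i$ such that $\lambda^{(i)}$ again satisfies the hypotheses. There are three cases.

First, suppose that $\lambda_r\geq2$ and $\lambda_2\geq3$. Take $i=r$. This changes neither the number of parts nor $\lambda_1-\lambda_r$, and the second part is still at least $2$.

Second, suppose that $\lambda_r\geq2$ and $\lambda_2=2$. Then $\lambda=(c,2^{r-1})$ with $c\geq4$. Take $i=2$. The partition $\lambda^{(2)}=(c-1,2^{r-2},1)$ satisfies the hypotheses, since $r\geq3$.

Finally, suppose that $\lambda_r=1$. Then $\lambda_1\geq3$. Since $\lambda$ is not of the form $(3,2^a,1^b)$, either $\lambda_1\geq4$ or $\lambda_1=\lambda_2=3$. Take $i=1$. In both situations $\lambda^{(1)}$ has $r$ parts, its first part is at least $3$, its second is at least $2$, and its last is $1$.
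\end{proof}

Theorem \ref{A} now follows. For hooks and partitions with two rows, apply Lemma \ref{known} and Corollary \ref{obs}. For almost rectangular partitions, apply Theorem \ref{rect}. For all other partitions, apply Theorem \ref{bad} and Corollary \ref{obs}.

An almost rectangular partition with a part equal to $1$ has at most two columns. So Lemma \ref{known} also gives the following.

\begin{cor}
Suppose that $x$ has a Jordan block of size one. Then every smooth component of $\B_x$ is an iterated bundle of Grassmannians if and only if $\lambda$ is a hook, has two rows, or has two columns.
\end{cor}

\begin{rem}
Let $\lambda$ be almost rectangular with at least three rows and three columns. Theorem \ref{rect} shows that our obstruction vanishes for its smooth components. We do not prove that these components are iterated bundles.
\end{rem}

We finish with Theorem \ref{Bthm}. Here we use the roots of the Poincar\'e polynomial instead of the ring structure.

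\begin{thm}\label{list}
Let $\cF$ be a finite set of simply connected smooth projective varieties. For all but finitely many even $d\geq2$, the smooth component $X_{1,d-1}$ of the Springer fiber of type $(3,2,1^{d-1})$ is not an iterated bundle of rational homogeneous varieties and members of $\cF$.
\end{thm}
\begin{proof}
Let $\Sigma$ be the set of all roots of the polynomials $P_F$, where $F\in\cF$ has no odd cohomology. This is a finite set. Suppose that $X=X_{1,d-1}$ is an iterated bundle of the stated kind. By Lemma \ref{mult}, $P_X$ is the product of the Poincar\'e polynomials of the varieties from which $X$ is built. None of these has odd cohomology, because $X$ has none. The roots of the Poincar\'e polynomial of a rational homogeneous variety are roots of unity. Hence every root of $P_X$ off the unit circle belongs to $\Sigma$.

On the other hand, put $Z=Z_{1,d-1}$. By Lemmas \ref{mult} and \ref{base}, $P_Z$ divides $P_X$. Equation (\ref{PZ}) gives $P_Z(q)=1+3(q+\cdots+q^{d-1})+q^d$, so
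\[
(q-1)P_Z(q)=q^d(q+2)-(2q+1).
\]
For even $d$, the right side equals $3$ at $q=-2$ and equals $5-3^d<0$ at $q=-3$. Thus $P_Z$ has a real root $\rho_d$ with $-3<\rho_d<-2$. This root satisfies
\[
\rho_d^{\,d}=\frac{2\rho_d+1}{\rho_d+2}.
\]
Since $|\rho_d|>1$, the number $\rho_d$ determines $d$. Therefore $\rho_d\in\Sigma$ for only finitely many $d$, which proves the theorem.
\end{proof}

\end{document}
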